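# Asymptotically Exact Kondo Temperatures of Ce Impurities with Hybridization-Induced Crystalline Electric Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Kondo temperature of a cubic Ce impurity, including its numerical prefactor, in the limit of weak hybridization. The hybridization may depend on energy and differ between crystal field multiplets, and the Coulomb repulsion is finite. The proof uses an exact renormalization map. For nearly degenerate multiplets with unequal hybridizations, we show that the usual power law in the splitting overestimates the Kondo temperature by an exponentially large factor.

---

Two energy scales organize the physics of a cerium compound: the crystalline electric field (CEF) splitting $\Delta$ and the Kondo temperature $T_K$. Both depend on the hybridization of the $4f$ shell with the bands, which varies strongly with energy and symmetry. Han, Alouani and Cox [1] obtained both scales by inserting first-principles hybridizations into the $U=\infty$ non-crossing approximation (NCA). Later calculations added finite $U$ [2] and lattice self-consistency [3]. These solvers remain approximate. Different treatments of the finite-$U$ vertex alone change $T_K$ by up to 30% [2].

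Exact expressions for $T_K$ have required simpler input. They cover flat bands with a single hybridization strength [4–7], CEF splittings with equal couplings [8], and a spin-½ exchange model with general density of states [9]. Scaling theory gives the dependence on $\Delta$ without the prefactor [10], and has been solved numerically for two unequally coupled doublets [11]. The rigorous renormalization group treatments we know of concern hierarchical models [12].

In this work we treat energy dependence, unequal hybridizations, spin-orbit splitting and finite $U$ together, with no decoupling or large-degeneracy approximation. We consider two cases:

1) The splitting has its natural size, proportional to the hybridization. We obtain $T_K$ with a relative error that tends to zero.

2) The multiplets are nearly degenerate. We obtain the exact exponent of $T_K$.

The method combines a finite-range decomposition of the propagator [13] with transfer matrices, in the spirit of rigorous tensor renormalization [14].

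We use the Anderson Hamiltonian of Ref. [1], with diagonal hybridization $\Gamma_m(\epsilon)=\pi\lambda w_m(\epsilon)$:

$$
H=\sum_m\int d\epsilon\,\Big[\epsilon\,c^\dagger_{\epsilon m}c_{\epsilon m}+\sqrt{\lambda w_m(\epsilon)}\,(f_m^\dagger c_{\epsilon m}+{\rm h.c.})\Big]+H_f,\qquad
H_f=\sum_m\epsilon_m n_m+U\sum_{m<l}n_mn_l. \tag{1}
$$

The orbitals form multiplets $a$ of degeneracy $N_a$, within which $\epsilon_m$ and $w_m$ are the same. Multiplets 1 and 2 are the $\Gamma_7$ and $\Gamma_8$ of $J=5/2$, in either order, and $N=N_1$. Their bare splitting $\delta=\epsilon_2-\epsilon_1$ is $O(\lambda)$ and may be zero. The $J=7/2$ multiplets $a\ge3$ lie at fixed energies $\Delta_a>0$ above $\epsilon_1$.

Each $w_a\ge0$ is integrable and has bounded support. We assume $w_a(0)>0$ and $w_a(\epsilon)=w_a(0)+O(|\epsilon|^\alpha)$ for some $0<\alpha<1$. Put

$$
A=-\epsilon_1>0,\qquad B=\epsilon_1+U>0,\qquad j=\frac1A+\frac1B,\qquad g=\lambda j\,w_1(0).
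$$

Let $Q_m$ count the $f$ and band electrons in channel $m$. Let $Z(\beta,\omega)$ be ${\rm Tr}\,e^{-\beta H+\omega\cdot Q}$ divided by the same trace for the bands alone. The impurity charges are $\partial\ln Z/\partial\omega_m$. For traceless $\omega$ supported on multiplet 1, write

$$
\frac{Z(\beta,\omega)}{Z(\beta,0)}=1+\frac{R}{2N}\,{\rm tr}\,\omega^2+O(\omega^3),\qquad R=1-2y. \tag{2}
$$

Thus $R$ is Wilson's impurity susceptibility [4] divided by the Curie law of multiplet 1.

Second-order perturbation theory [15] gives the splitting

$$
\Delta=\Delta_2=\delta+\lambda\int_0^\infty d\epsilon\left[\frac{(w_1-w_2)(\epsilon)}{A+\epsilon}-\frac{(w_1-w_2)(-\epsilon)}{B+\epsilon}\right]. \tag{3}
$$

Our formula for the Kondo temperature is

$$
\boxed{\,T_K=\frac{e^{1+\gamma-1/(2N)}}{2\pi}\;D\,(Ng)^{1/N}e^{-1/(Ng)}\,} \tag{4}
$$

where $\gamma$ is Euler's constant. With $\hat w_a=w_a/w_1(0)$, the scale $D$ is given by

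$$
\begin{aligned}
N\ln D={}&\lim_{\xi\to0}\Big\{N\ln\xi+\int_\xi^\infty d\epsilon\,\Big[\hat w_1(\epsilon)\,k_2(\epsilon)+\hat w_1(-\epsilon)\big((N-1)k_1(\epsilon)-(N-2)k_3(\epsilon)\big)\Big]\Big\}\\
&+\frac{B-A}{U}\int_0^\infty d\epsilon\,\frac{\hat w_1(-\epsilon)-\hat w_1(\epsilon)}{\epsilon}
+\sum_{a\ge2}N_a\int_0^\infty d\epsilon\,\hat w_a(-\epsilon)\,(k_1-k_3)(\Delta_a+\epsilon),
\end{aligned} \tag{5}
$$

$$
k_1(\xi)=\frac{B^2(U+\xi)}{U\xi(B+\xi)^2},\qquad
k_2(\xi)=\frac{A^2(U+\xi)}{U\xi(A+\xi)^2},\qquad
k_3(\xi)=\frac{A^2(2B+\xi)}{U(B+\xi)^2(2B+U+\xi)}.
$$

**Theorem 1.** *Let $\lambda\to0$ with $\Delta/\lambda$ bounded below by a positive constant.*

*(a) At fixed $T/\Delta$, the charges tend to those of two free multiplets separated by $\Delta$.*

*(b) At fixed $\theta=T/T_K$, $R$ tends to a function $\Phi_N(\theta)$ that depends only on $N$. In each range $\theta\ge\theta_1>0$, at most finitely many values of $\theta$ are excepted.*

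*(c) For large $\theta$, $\Phi_N=1-2y$ with*

$$
\Theta(y)\equiv\frac1{Ny}-\frac1N\ln(Ny)=\ln\theta+O(1/\ln\theta). \tag{6}
$$

Part (c) is Wilson's normalization. It leaves no freedom to rescale $T_K$.

For nearly degenerate multiplets we need the flow

$$
\begin{aligned}
\dot u_1&=Nu_1^2+N_2u_3^2, &\qquad \dot u_3&=u_3(Nu_1+N_2u_2+u_4),\\
\dot u_2&=N_2u_2^2+Nu_3^2, &\dot u_4&=2u_3^2-u_1^2-u_2^2 .
\end{aligned} \tag{7}
$$

It starts from $u_1=jw_1(0)$, $u_2=jw_2(0)$, $u_3=\sqrt{u_1u_2}$, $u_4=0$. Let $t_*$ be its blow-up time, and put $\bar u=Nu_1+N_2u_2$. Only exponents matter in the next statement, so we sample the temperature on a geometric sequence.

**Theorem 2.** *Let $0<t<t_*$. One can tune $\delta$ so that the two multiplets keep equal charge per orbital down to a temperature $e^{-(t+o(1))/\lambda}$, where multiplet 2 freezes out. The Curie law of multiplet 1 then first fails by a fixed small fraction at the temperature $e^{-(t_K+o(1))/\lambda}$, where*

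$$
t_K=t+\frac1{Nu_1(t)}. \tag{8}
$$

*If $w_1(0)\ne w_2(0)$, then $t_*>1/\bar u(0)$, and for $t<1/\bar u(0)$,*

$$
t_K>\frac1{Nu_1(0)}-\frac{N_2\Gamma_2(0)}{N\Gamma_1(0)}\,t. \tag{9}
$$

The right side of (9) is the exponent obtained by treating $T_K$ as a pure power of the splitting.

We begin the proofs by constructing the renormalization map. Put $v=\sqrt\lambda$ and absorb $\sqrt{w_m(0)}$ into the vertices. By Wick's theorem the band operators may be replaced by Grassmann fields with covariance

$$
G_m(s)=\langle\psi_m(\tau)\bar\psi_m(\tau+s)\rangle=\int d\epsilon\,\frac{w_m(\epsilon)}{w_m(0)}\,e^{-\epsilon s}\,[1_{s>0}-n_m(\epsilon)],\qquad n_m(\epsilon)=\frac1{1+e^{\beta\epsilon-\omega_m}}.
$$

Time increases to the right in matrix products. A Klein factor makes the $f$ matrices commute with the fields.

Let $G^0$ be the zero-temperature covariance. Then $G-G^0$ is smooth for $|s|<\beta$. Away from $s=0$ we have $\ell G^0(\ell s)=1/s+O(\ell^{-\alpha})$, with all derivatives.

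Fix a smooth even function $\phi$ that equals 1 near zero and vanishes for $|s|\ge1$. Let $L$ be a large power of 2, and $\ell_n=\ell_0L^n$. At level $n$ the part $\phi(s/\ell_n)G^0(s)$ has been integrated out. Time is then divided into blocks of length $\ell_n$, each rescaled to $[0,1]$.

On one block we use the Faber–Schauder expansion

$$
\psi(\tau)=\psi_0+\tau\psi_1+\sum_I h_I(\tau)\psi_I ,
$$

where $h_I$ is the tent of height one on the dyadic interval $I$. The coefficients of all the fields are our Grassmann generators. Give them weights $\rho_0=\rho_1=1$ and $\rho_I=|I|^{1/2}$, and use the $\ell^1$ norm in which a monomial carries the product of its weights. Then $\|\psi(\tau)\|<6$ and $\|\partial_i\|=1/\rho_i$.

A four times continuously differentiable kernel has coefficients $C_{II'}=O(|I|^2|I'|^2)$. Hence

$$
\sum_{i,i'}\frac{|C_{ii'}|}{\rho_i\rho_{i'}}<\infty . \tag{10}
$$

Gaussian integration with such a kernel is therefore the exponential of a bounded operator.

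A block is represented by a matrix $W$ with entries in this algebra. Its index $\nu$ consists of an $f$ state and a finite list of bonds, defined below, and carries charges $Q_m(\nu)$. The norm

$$
\|W\|=\sum_\nu e^{\sum_m|Q_m(\nu)|}\,\sup_{\nu'}\|W_{\nu\nu'}\|
$$

is submultiplicative, and it bounds ${\rm tr}(e^{\omega\cdot Q}W)$ for $|\omega_m|\le1$. All our matrices are invariant under $\prod_aU(N_a)$. Let $P$ project on the $f^1$ states of multiplet 1 with empty bonds. One step has four parts.

(i) Multiply $L$ consecutive matrices, each with its own generators.

(ii) Integrate out $C_n(s)=[\phi(s/L)-\phi(s)]\,\ell_nG^0(\ell_ns)$. This kernel is smooth and couples only neighboring products. Contractions inside one product are bounded by (10). Those between neighbors $F$ and $F'$ give

$$
\sum_Y\Big(F\prod_{i\in Y}\rho_i\overleftarrow\partial_i\Big)\Big(\prod_{i\in Y}\rho_i^{-1}\sum_{i'}C_{ii'}\overrightarrow\partial_{i'}\,F'\Big),
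$$

with the second product in reverse order. The finite set $Y$ of generators is a new bond. It is appended to the column index of $F$ and the row index of $F'$. The first factor is bounded uniformly in $Y$. By (10), the second is summable even with the weight $e^{|Y|}$. So this operation is bounded.

(iii) Replace the field of factor $k=0,\dots,L-1$ by $L^{-1/2}\psi((k+\tau)/L)$. The image of $\psi_0$ has norm at most $6L^{-1/2}$. Every other generator shrinks by $O(1/L)$ relative to its weight.

(iv) If the field-independent part is close to $P$, let $\Pi$ be its spectral projector near eigenvalue 1. Conjugate by $\Pi P+(1-\Pi)(1-P)$, which makes that part block diagonal. Its $P$ block is a scalar by Schur's lemma. Divide by that scalar.

We also use the version in which $P$ projects on the whole $J=5/2$ sextet. There the field-independent block is normalized to ${\rm diag}(1,e^{-r})$. In either version, $K$ denotes the rest of $W$.

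The initial matrix $W_0$ is the Dyson series on one block, with $\phi(s/\ell_0)G^0(s)$ integrated out. This kernel is bounded inside a block, so the series is entire in $v$ and $\delta$. It is smooth between neighboring blocks, so (ii) applies. At $v=0$ we have $W_0=e^{-\ell_0(H_f-\epsilon_1)}$.

For $\beta=M\ell_n$ with $M\ge3$, we now have the exact identity

$$
Z(\beta,\omega)=e^{-\beta E_n}\,\big\langle{\rm tr}\,e^{\omega\cdot Q}\,W_n(1)\cdots W_n(M)\big\rangle . \tag{11}
$$

Here $E_n$ collects the normalizations and does not depend on $\omega$. On the bond that closes the circle, the fermionic sign cancels the sign in $G(s-\beta)=-e^{\omega}G(s)$, and $e^{\omega\cdot Q}$ supplies the remaining factor.

The covariance left in (11) is smooth and is within $O(\ell_n^{-\alpha})$ of its flat-band value. For fixed $M$, the average is thus a continuous polynomial in $W_n$, however large $M$ is. Our estimates will be uniform when $\ell_0$ varies by a factor $L$, so every temperature can be reached.

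**Lemma 1.** *The step is analytic in $K$ and $C_n$ near $W=P$. Its linearization has a semisimple eigenvalue 1, whose eigenvectors correspond to the invariant vertices on $P$ that are bilinear in $\psi_0,\bar\psi_0$. The rest of the spectrum lies in the disc of radius $1/2$. The sextet version has one further eigenvalue $L$, belonging to $r$.*

*Proof.* Analyticity is clear from (i)–(iv). The linearization never raises the Grassmann degree $d$, and (iv) affects it only in degree zero. On the quotient by all degrees below $d_0$, its norm is at most ${\rm const}(L)\,(6L^{-1/2})^{d_0}$, which is small for large $d_0$. It suffices to examine the finitely many remaining diagonal blocks.

A diagonal block involves no contraction. It inserts $K$ at one of $L$ positions among factors $P$, and then applies (iii). There are three cases.

- The part $(1-P)K(1-P)$ is annihilated.
- The two off-diagonal parts survive at one position only and have $d\ge1$. They shrink by at least $6L^{-1/2}$.
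- The part $PKP$ has even degree, by fermion parity, and norm factor at most $L(6L^{-1/2})^d$. This is small for $d\ge4$. For $d=2$, the monomials containing a generator other than $\psi_0,\bar\psi_0$ span an invariant subspace with factor $O(L^{-1/2})$, and the map is the identity on the quotient.

Degree zero in $PKP$ is removed by (iv), except for $r$, which is multiplied by $L$. ∎

For multiplet 1, the marginal vertices are the exchange and one potential scattering per multiplet. We measure them by physical observables at $M=3$. One is $y$. The others, $q_a$, are the deviations of the multiplet charges from their free values. Put $z=(y,q)$ and $b=N\ln L$.

**Lemma 2.** *There are analytic coordinates $(z,\sigma)$ near $P$, with $z$ equal to these observables up to $O(|\sigma|+\ell_n^{-\alpha})$, in which one step reads*

$$
y'=y+by^2+(b^2-b)y^3+\mathcal E,\qquad q'=q+\mathcal E,\qquad \sigma'=\mathcal A\sigma+\mathcal E . \tag{12}
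$$

*Here $\|\mathcal A\|\le2/3$. Each $\mathcal E$ is a fixed analytic term of order $|z|^4+|\sigma|(|z|+|\sigma|)$, plus a term $O(\ell_n^{-\alpha})$.*

The coefficients are those of the known two-loop scaling equation [17]. We derive them because the effect of potential scattering must be controlled as well.

*Proof.* Split $K$ into marginal and stable components, using Lemma 1. Since $1-\mathcal A$ is invertible, we can subtract quadratic and cubic polynomials in the marginal component from the stable one so that $\sigma$ obeys (12). It remains to find the cubic polynomial by which the marginal component evolves.

Take a flat band, $\ell_0=1$, and the reference matrix

$$
W=1-g\sum_c\mathsf t^c\,\bar\psi_0\mathsf t^c\psi_0-\sum_aV_a\sum_{m\in a}\bar\psi_{0m}\psi_{0m}
$$

on the range of $P$. Here $g$ and $V_a$ are free parameters, and the $\mathsf t^c$ are $SU(N)$ generators with ${\rm tr}\,\mathsf t^c\mathsf t^{c'}=\delta^{cc'}$. The vertices sit at distinct integer times. With $\mu=\omega/\beta$, their propagators are

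$$
e^{-\mu_ms}c(s),\qquad c(s)=\frac{\pi/\beta}{\sin(\pi s/\beta)},
$$

and $\langle\bar\psi_m\psi_m\rangle=\mu_m$ at equal times. To first order, $y=g$ and $q_a=-N_aV_a$. So the observables are valid coordinates on $\sigma=0$.

Set $V_a=0$ and take $\omega$ traceless. The exponentials in the propagators can be transferred to the impurity. Write $p(s)={\rm tr}\,e^{s\mu}$ and $\Omega_s=e^{s\mu}(1-g\mu)^{s-1}$. Through order $g^3$, up to $O(1/\beta)$,

$$
\begin{aligned}
Z={}&{\rm tr}\,e^{(1-g)\omega}+\frac{\beta g^2}{2}\sum_{s=1}^{\beta-1}c(s)^2\sum_c{\rm tr}\,[\mathsf t^c\Omega_s\mathsf t^c\Omega_{\beta-s}]\\
&+\frac{\beta g^3}{3}\sum_{s_1+s_2+s_3=\beta}c(s_1)c(s_2)c(s_3)\,[\,p(s_1)p(s_2)p(s_3)-p(\beta)\,].
\end{aligned}
$$

The last bracket contains the two orientations of the fermion triangle. To second order in $\omega$,

$$
\sum_c{\rm tr}\,[\mathsf t^ce^{s\mu}\mathsf t^ce^{s'\mu}]=(N-N^{-1})\,p(s+s')-Nss'\,{\rm tr}\,\mu^2,
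$$

$$
p(s_1)p(s_2)p(s_3)-p(\beta)=(N^2-1)\,p(\beta)-\tfrac12N^2\,{\rm tr}\,\mu^2\sum_ks_k(\beta-s_k).
$$

Multiples of the first term of $Z$ cancel in $R$. Having the exponent $s-1$ rather than $s$ in $\Omega_s$ adds only a constant times $g^3$, because $\sum c(s)^2$ converges. Hence

$$
R=(1-g)^2-2Ng^2(1-2g)\,\mathcal S-2N^2g^3\,\mathcal T+{\rm const}\cdot g^3,
$$

$$
\mathcal S=\frac1{2\beta}\sum_ss(\beta-s)c(s)^2=\ln\beta+{\rm const}+O(1/\beta),\qquad
\mathcal T=\frac1{2\beta}\sum s_3(\beta-s_3)\,c(s_1)c(s_2)c(s_3).
$$

Now use $c(s_1)c(s_2)=c(s_1+s_2)\frac\pi\beta[\cot\frac{\pi s_1}\beta+\cot\frac{\pi s_2}\beta]$. This gives

$$
\mathcal T=\frac1\beta\sum_ss(\beta-s)c(s)^2\Big[\gamma+\ln\beta+\ln\frac{\sin(\pi s/\beta)}{\pi}+O\Big(\frac1s+\frac1{\beta-s}\Big)\Big].
$$

The first two terms contribute $2\mathcal S(\gamma+\ln\beta)$. The others contribute $-\ln^2\beta-2\gamma\ln\beta+{\rm const}+o(1)$, where the logarithms come from the $1/s$ tails at both ends. So $\mathcal T=\mathcal S^2+{\rm const}+o(1)$, and through third order

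$$
\frac{dy}{d\ln\beta}=Ny^2-Ny^3. \tag{13}
$$

Next restore $V_a$. A charge density has no connected two-point function with a spin density. Any connected three-point function containing it vanishes, because the two orientations cancel. Through third order, the $V_a$ therefore affect $R$ and $q$ only through their means and the exclusion of doubly used sites. They add $\beta$-independent cubic terms to $y$, and they leave $q$ independent of $\beta$ as $\beta\to\infty$.

Along this orbit, the Taylor coefficients of $\sigma$ through third order decay exponentially in $n$. Those of $z$ grow at most polynomially. The cubic polynomial must therefore be the flow of (13) over the interval $\ln L$, with $q$ constant. This is (12). ∎

We next show that low-order perturbation theory is valid down to any power of $\lambda$, across the CEF scale.

**Lemma 3.** *Assume the hypothesis of Theorem 1, and fix a large $\kappa$ and a small $\eta>0$. There is an even analytic function $\delta(v)$ on $|v|\le\lambda^\eta$, with $\delta(\sqrt\lambda)=\delta$ and $\delta(0)=\Delta(1+o(1))$, that has the following property. For bare splitting $\delta(v)$ and all $\ell_n\le\lambda^{-\kappa}$, $W_n$ is analytic in $v$ and differs from its value at $v=0$ by $O(|v|\lambda^{-\eta/2})$.*

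*Proof.* Start with the sextet map. Add a linear functional of $K$ to $r$ so that the linearization is block diagonal. At $v=0$ we still have $r_n=\ell_n\delta$. By Lemma 1, the $K$ block has norm at most one in an equivalent norm. Take $\ell_0$ large and restrict to a small neighborhood with $|r|\le r_*$. The remainder of the map then has an arbitrarily small Lipschitz constant $\vartheta$.

Prescribe $r$ at a final step $n$. Solve the $r$ recursion backward and the $K$ recursion forward, regarding $K_0$ as a function of $v$ and $r_0$. Measure deviations from the $v=0$ orbit at step $k$ with the weight $(1+4\vartheta)^{-k}$. The forward sum has norm at most $\vartheta/(4\vartheta)=1/4$, and the backward sum has norm $O(\vartheta)$. The dependence of $K_0$ on $r_0$ is small when $\ell_0$ is large and $v$ is small. The equations are thus a contraction.

Their unique solution is analytic in $v$, with deviation $O(|v|(1+4\vartheta)^k)$. For small $\vartheta$ this is the stated bound. The solution defines $\delta(v)$, which is even because $v\to-v$ is conjugation by $(-1)^{n_f}$. By uniqueness, the physical orbit is such a solution while it remains in the neighborhood. It can therefore leave only through $r$.

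Let $n_1$ be the first step with $|r|>r_*/2L$, or the last step with $\ell_n\le\lambda^{-2}$ if that comes earlier. Prescribe the physical value of $r_{n_1}$. Cauchy's estimate gives

$$
\delta(v)=\delta(0)+\delta_1v^2+O(v^4\lambda^{-4\eta}),\qquad \delta_1=O(\lambda^{-2\eta}).
$$

Since $\delta=O(\lambda)$, it follows that $\ell_{n_1}\ge{\rm const}\,\lambda^{-1+2\eta}$.

By (11), the charge of multiplet 2 at $\beta=3\ell_{n_1}$ is analytic and bounded. Its $v^2$ coefficient is therefore $O(\lambda^{-2\eta})$. Direct expansion gives this coefficient as $\beta[\delta_1+(\Delta-\delta)/\lambda+o(1)]$ times a factor of order one, plus $O(1)$. Hence $\lambda\delta_1=\delta-\Delta+o(\lambda)$, and $\delta(0)=\Delta(1+o(1))$. In particular, $\ell_{n_1}$ is of order $1/\Delta$.

A fixed number of further steps, omitting (iv), makes $e^{-r}$ as small as we wish. The map around multiplet 1 then applies, with Lipschitz constant at most $1+\vartheta$. This propagates the bound to $\ell_n\le\lambda^{-\kappa}$. ∎

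Theorem 1(a) follows from Lemma 3 and (11). Moreover, $y$ is even, analytic and bounded for $|v|\le\lambda^\eta$. At $v=\sqrt\lambda$ it therefore equals its expansion through $v^4$, with error $O(\lambda^{3-6\eta})$.

We now compute that expansion for $\beta$ of order $\lambda^{-\kappa}$. Each term consists of excursions out of multiplet 1, which last $O(1/\Delta)$ up to exponentially small weights. At order $v^4$ there is one excursion with four vertices, or there are two excursions with two vertices each. Put $s_0=\sqrt\beta$, and set aside the pairs that are joined by propagators and lie more than $s_0$ apart.

The other terms exponentiate to $\sum_me^{\omega_m-\beta E_m}$. Here $E_m$ is the Rayleigh–Schrödinger energy of state $m$ at band occupations $n_l(\epsilon)$. When the intermediate state lies in multiplet 1, its denominator $1/\xi$ is replaced by $(1-e^{-s_0\xi})/\xi$. This acts as a lower cutoff at $\xi=e^{-\gamma}/s_0$. The term $\delta_1v^2$ shifts all the $E_m$ equally and drops out of $R$.

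On our test functions, $n_l(\epsilon)$ acts as its zero-temperature value plus a point mass $\mu_l$ at $\epsilon=0$. The resulting error in $\beta E_m$ is $O(\beta^{-\alpha/2})$ times fixed powers of $1/\Delta$ and $\ln\beta$, which is negligible for large $\kappa$. For traceless $\omega$, the $\omega$-dependent part of $\beta E_m$ is thus $g_0\omega_m$, where

$$
g_0=\frac{\partial E_m}{\partial\mu_m}-\frac{\partial E_m}{\partial\mu_l},\qquad l\ne m\ \text{in multiplet 1}.
$$

Terms involving a single orbital are those of a free resonant level. Their derivative is the phase shift

$$
-\frac{\lambda w_1(0)}{\epsilon_d+\lambda\Lambda},\qquad \Lambda=\int_0^\infty d\epsilon\,\frac{w_1(-\epsilon)-w_1(\epsilon)}\epsilon ,
$$

with $\epsilon_d=-A$ for orbital $m$ and $\epsilon_d=B$ for orbital $l$. They give $g$ and the principal-value term in (5).

The remaining terms use two orbitals twice each. Two commuting virtual excitations with energies $x,x'$ and mutual interaction $u$ contribute

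$$
F_u(x,x')=-\frac{(1/x+1/x')^2}{x+x'+u}+\frac{x+x'}{x^2x'^2}=\frac{u\,(x+x')}{x^2x'^2(x+x'+u)}. \tag{14}
$$

Emission from $m$ has energy $A+\epsilon$ and weight $\lambda w_m(1-n_m)$. Absorption into $l\ne m$ has energy $B+\Delta_l-\epsilon$ and weight $\lambda w_ln_l$, with $\Delta_l=0$ in multiplet 1. The interaction is $-U$ for one emission and one absorption, and $+U$ for two absorptions.

Differentiating puts one band energy at zero, and

$$
-F_{-U}(A,B+\xi)=j^2k_1(\xi),\qquad -F_{-U}(A+\xi,B)=j^2k_2(\xi),\qquad F_U(B,B+\xi)=j^2k_3(\xi).
$$

In $g_0$, the kernel $k_1$ occurs once for each orbital other than $m$. The kernel $k_2$ occurs once, and $-k_3$ occurs once for each orbital other than $m$ and $l$. Comparison with (5) gives

$$
g_0=g+Ng^2\ln(e^\gamma Ds_0)+o(\lambda^2).
$$

For the distant pairs we may use flat-band propagators, with error $O(\lambda^2s_0^{-\alpha})$ in the $\omega$-dependent part. Apart from a multiple of $p(\beta)$, they add $\beta g^2\int_{s_0}^{\beta/2}ds\,c(s)^2p(s)p(\beta-s)$ to $Z$. Their contribution to $R$ is

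$$
-\frac{2Ng^2}{\beta}\int_{s_0}^{\beta/2}ds\,s(\beta-s)c(s)^2=-2Ng^2\ln\frac{e\beta}{2\pi s_0}+o(\lambda^2),
$$

where we used $\int_0^{1/2}\ln\sin\pi x\,dx=-\frac12\ln2$. Adding $(1-g_0)^2$ removes $s_0$ and gives

$$
y=g-\frac{g^2}2+Ng^2\ln\frac{e^{1+\gamma}D}{2\pi T}+o(\lambda^2). \tag{15}
$$

With $T_K$ defined by (4), this says $\Theta(y)=\ln(T/T_K)+o(1)$. The same expansion gives $q=O(\lambda)$.

We can now finish the proof of Theorem 1. Choose $\kappa$ large enough that $\ell_n^{-\alpha}\le\lambda^5$ and the initial $\sigma$ has decayed. Lemma 3 and (12) first give $\sigma=O(\lambda^{2-4\eta})$. Comparison with the observables then gives $z=O(\lambda)$, and a second use of (12) gives $\sigma=O(\lambda^4)$. So (15) supplies the initial condition for (12).

As long as $y$ stays below a small constant, induction in (12) gives

$$
\sigma_n=O(y_n^4),\qquad q_n=O(\lambda+y_n^3),\qquad \Theta(y_{n+1})=\Theta(y_n)-\ln L+O(y_n^2).
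$$

Since $y_{n+1}-y_n\simeq by_n^2$, the errors sum to $O(y_n)$. With $T_n=1/(3\ell_n)$,

$$
\Theta(y_n)=\ln(T_n/T_K)+O(y_n)+o(1). \tag{16}
$$

Given $\theta$, choose a fixed $M$ so large that $\beta=M\ell_n$ puts level $n$ in this range. Compare two models with the same $\theta$ and small $\lambda$. At level $n-k$ both have $y\simeq1/(bk)$. By (16) and the bounds before it, their coordinates differ there by $O(k^{-3})+o(1)$.

Use the maximum norm, with a large fixed weight on $\sigma$. The derivative of (12) then has norm at most $1+\frac52by$. The last $k$ steps amplify the difference by $O(k^{5/2})$, and leave $O(k^{-1/2})+o(1)$. Letting $\lambda\to0$ and then $k\to\infty$ shows that $W_n$ converges.

The reference model with $V_a=0$ obeys the same estimates and has the same limit. The limit therefore depends only on $N$, $M$ and $\theta$, and the average in (11) converges for every $\theta$.

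The limit is also obtained by iterating from $q=\sigma=0$, with $y$ fixed by (16) without its error terms. These estimates hold uniformly for $|{\rm Im}\ln\theta|\le1$, so the limit is analytic in $\ln\theta$. At $\omega=0$ the limiting average tends to $N$ as $\theta\to\infty$. It thus has finitely many zeros in $\theta\ge\theta_1$. Away from them the ratio (2) converges, as do its $\omega$ derivatives, by Cauchy's formula. This proves (b), and (16) gives (c). ∎

To prove Theorem 2, we keep the sextet map. Its marginal vertices are $\sum\mathsf A_{lm}\bar\psi_l\psi_m$, where each $\mathsf A_{lm}$ is a matrix on the sextet.

Iterate the reference matrix $1-\sum\mathsf A_{lm}\bar\psi_{0l}\psi_{0m}$ to second order. One contraction between two vertices changes the marginal coefficient to

$$
\mathsf A_{lm}-\ln\ell_n\sum_k[\mathsf A_{lk},\mathsf A_{km}]+O(1).
$$

Terms of higher degree stay bounded, and terms of lower degree do not feed the marginal component. At this order, (iv) does not change terms of degree two or more. As in Lemma 2, this identifies the quadratic part of the map.

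Invariance requires $\mathsf A_{lm}=x_{ml}|m\rangle\langle l|+\delta_{lm}\sum_kV_{kl}|k\rangle\langle k|$, with coefficients that depend only on the multiplets. The commutator gives the one-loop equations

$$
\dot x_{ml}=\sum_kx_{mk}x_{kl}+x_{ml}(V_{mm}+V_{ll}-V_{ml}-V_{lm}),\qquad \dot V_{kl}=-x_{kl}x_{lk}.
$$

These reduce to (7), with $\lambda u_1$, $\lambda u_2$ and $\lambda u_3$ the three values of $x$, and $\lambda u_4=V_{11}+V_{22}-V_{12}-V_{21}$ in multiplet labels. Eto [11] studied the analogous flow for two doublets.

For the initial data, apply the contraction argument of Lemma 3 to the sextet map up to $\ell_n\simeq\lambda^{-\kappa}$. The marginal couplings are even in $v$, so they equal their $v^2$ terms up to $o(\lambda)$. At that order, the degree-two part is a single excursion with both fields uncontracted. It tends to the Schrieffer–Wolff vertex [16], with $x_{ml}=\lambda j\sqrt{w_m(0)w_l(0)}$ and $V_{kl}=-\lambda w_l(0)/B$. The degree-one part is $O(\ell_n^{-1/2})$, so (iv) does not alter this limit. These are the stated initial values.

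The set $K=0$ is invariant, and on it $r'=Lr$. Suppose $|r|\le r_*$ and $K=O(\lambda)$ up to a step $n_1=O(1/\lambda)$. Backward iteration gives

$$
|r_n|=O\big(\lambda^2+r_*(L/2)^{n-n_1}\big).
$$

Once its initial value has decayed, the stable component is then $O(\lambda^2+\lambda|r|)$, apart from geometrically decaying terms. The marginal recursion is an Euler scheme for (7), with step $\lambda\ln L$ and summed error $o(\lambda)+O(r_*\lambda)$. For $\lambda\ln\ell_{n_1}\to t<t_*$, Gronwall's inequality shows that the couplings equal $\lambda[u(t)+O(r_*)+o(1)]$. This also reproduces the assumed bound on $K$.

Each step expands $r$, and $r_n$ is continuous in $\delta$. Nested intervals therefore give a $\delta$ whose orbit stays in $|r|\le r_*$ and reaches $r_*$ at step $n_1$. By (11), multiplet 2 freezes out at that scale.

A fixed number of further steps brings us to the map around multiplet 1. The linearization along the free orbit acts on the block of multiplet 1 exactly as the linearization at $P$ does. Hence $y=\lambda[u_1(t)+O(r_*)+o(1)]$ and $q=O(\lambda)$. For a given orbit, $r_*$ can be made arbitrarily small by switching a fixed number of steps earlier. The recursion for $\Theta$ now gives (8).

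For (9), put $d=u_1u_2-u_3^2$. Equations (7) give

$$
\dot d=\bar ud-2u_4u_3^2,\qquad \dot u_4=-(u_1-u_2)^2-2d,\qquad \dot{\bar u}=\bar u^2-2NN_2d,\qquad \dot u_1=\bar uu_1-N_2d .
$$

Initially $d=u_4=0$. If $u_1(0)\ne u_2(0)$, the first two equations force $u_4<0$ and $d>0$ for all $t>0$. The third gives $1/\bar u(t)>1/\bar u(0)-t$, with a gap that increases with $t$. All four couplings stay finite while $\bar u$ does, so $t_*>1/\bar u(0)$. The fourth equation gives $u_1(t)<u_1(0)/(1-\bar u(0)t)$. Inserting this in (8) yields (9). ∎

We now compare with earlier formulas. For wide flat bands and no $J=7/2$ states, the integrals in (5) are elementary. For $\Delta\ll B$,

$$
N\ln D=\ln A-\frac BU+(N-1)\Big(\ln B-\frac AU\Big)-(N-2)I+\frac{N_2\Gamma_2}{\Gamma_1}\Big(\ln\frac B\Delta-\frac AU-I\Big), \tag{17}
$$

$$
I=\frac{A^2}{U(B+U)}+\frac{A^2}{(B+U)^2}\ln\frac{2B+U}B .
$$

For a lone doublet, (4) and (17) give

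$$
T_K=\frac{e^{\gamma+1/4}}{2\pi}\sqrt{\frac{2\Gamma U}{\pi}}\;e^{-\pi AB/(2\Gamma U)},
$$

which is Haldane's result [5], constant included. For a lone multiplet with $U\to\infty$ at fixed large bandwidth, (4) and (5) give the known factor $e^{1+\gamma-3/(2N)}/2\pi$ [6].

For a lone quartet, (17) agrees with Filippone *et al.* [7] except in one term. Their coefficient of the logarithm in $I$ has an extra factor $x^2+3x+3$, with $x=-A/U$. Ours follows from (14), which vanishes at $u=0$, as it must for independent orbitals. Their term, continued to $U=0$ at fixed $B$, does not vanish. The difference in $T_K$ is at most about 10%, and we have not traced its origin.

The estimate used in Ref. [1] has $T_K\propto\Delta^{-N_2/N}$. Equation (5) gives instead the power $-N_2\Gamma_2(0)/N\Gamma_1(0)$, which is also the power obtained from large-degeneracy theory [18]. When the splitting is induced by hybridization, Theorem 1 therefore gives

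$$
T_K\sim{\rm const}\cdot\lambda^{\,1/N-N_2\Gamma_2(0)/N\Gamma_1(0)}\,e^{-1/(Ng)},
$$

with the constant fixed by (3)–(5). Theorem 2 shows that this power of $\Delta$ cannot be continued to exponentially small splittings. The failure resembles the reduction of $T_K$ by spin-polarized leads [19]. It sets in slowly, since the two sides of (9) first differ at order $t^3$.

The results also explain the observation of Ref. [1] that a larger splitting need not accompany a larger $T_K$. The splitting (3) samples the difference of the two hybridizations at all energies. The leading exponent of $T_K$ depends only on $\Gamma_1(0)$. The rest of the band structure enters through the explicit integrals in $D$.

In conclusion, we have reduced the weak-hybridization Kondo temperature of the model (1) to one-dimensional integrals of the band-theory input, and have found its exact exponent for nearly degenerate multiplets. The results are asymptotic. We have not estimated the error constants or evaluated the integrals for particular compounds, and intermediate valence materials such as CePd$_3$ lie outside the limit treated. We have not derived a closed form for $\Phi_N$, or treated $T\to0$ at fixed $\lambda$. Hund's multiplets of $f^2$ and hybridization that mixes $J=5/2$ with $J=7/2$ would add marginal couplings, and remain to be included.

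---

[1] J. E. Han, M. Alouani and D. L. Cox, arXiv:cond-mat/9605126.

[2] P. Roura-Bas, V. Vildosola, L. O. Manuel and A. M. Llois, arXiv:0711.4068.

[3] O. Sakai and H. Harima, arXiv:1205.6469.

[4] K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975).

[5] F. D. M. Haldane, J. Phys. C **11**, 5015 (1978).

[6] J. W. Rasul and A. C. Hewson, J. Phys. C **17**, 2555 (1984).

[7] M. Filippone, C. P. Moca, G. Zaránd and C. Mora, arXiv:1404.3770, Eqs. (7b) and (8).

[8] V. V. Bazhanov, S. L. Lukyanov and A. M. Tsvelik, arXiv:cond-mat/0305237.

[9] R. Žitko and A. Horvat, Phys. Rev. B **94**, 125138 (2016).

[10] K. Yamada, K. Yosida and K. Hanzawa, Prog. Theor. Phys. **71**, 450 (1984).

[11] M. Eto, arXiv:cond-mat/0408159.

[12] G. Benfatto, G. Gallavotti and I. Jauslin, arXiv:1506.04381; G. Gallavotti and I. Jauslin, arXiv:1507.05678.

[13] D. C. Brydges, G. Guadagni and P. K. Mitter, J. Stat. Phys. **115**, 415 (2004).

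[14] T. Kennedy and S. Rychkov, J. Stat. Phys. **187**, 33 (2022).

[15] J. M. Wills and B. R. Cooper, Phys. Rev. B **36**, 3809 (1987).

[16] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[17] P. W. Anderson, J. Phys. C **3**, 2436 (1970); P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

[18] O. Gunnarsson and K. Schönhammer, Phys. Rev. B **28**, 4315 (1983).

[19] J. Martinek *et al.*, Phys. Rev. Lett. **91**, 127203 (2003).
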